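\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\ot}{\otimes}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A Universal Coefficient Theorem for the Cyclic Homology of Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a universal coefficient theorem for the periodic cyclic homology of coactions of $\cO_q(G)$, where $G$ is any simply connected semisimple group and $q$ is not a root of unity. It determines the periodic Hopf cyclic homology of $\cO_q(G)$ with arbitrary coefficients. We also compute the cyclic homology of Khalkhali and Rangipour in every degree, and the twisted periodic cyclic homology of $\cO_q(G)$ and of quantum homogeneous spaces.
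\end{abstract}

\section{Introduction}

Connes and Moscovici \cite{CM} introduced the cyclic cohomology of Hopf algebras as a source of characteristic classes for actions. Khalkhali and Rangipour \cite{KR}, and independently Taillefer \cite{Tai}, found the dual theory, which is adapted to coactions. For a cocommutative Hopf algebra it is given by Karoubi's formula $\widetilde{HC}_n=\bigoplus_i H_{n-2i}$, as shown in \cite{KR}. The same paper computes the theory for quantum $SL(2)$, finds that the formula fails there, and raises the problem of other quantum groups.

The theory has since been extended to comodule algebras and given coefficients \cite{HKRS}. In this form it contains the ordinary cyclic homology of quantum groups and their homogeneous spaces, as well as the twisted cyclic homology of \cite{KMT}. Most computations concern rank one and rest on explicit resolutions \cite{MNW,HK1,HK2,Ha}. In higher rank, Feng and Tsygan \cite{FT} treated the untwisted theory for a formal or generic parameter. The Hochschild homology of quantum linear groups with coefficients in a modular pair is studied in \cite{KS}.

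In this paper we treat $\cH=\cO_q(G)$ for every simply connected semisimple group $G$ and every $q$ which is not a root of unity. Let $R$ be the representation ring of $G$. For a comodule algebra $A$ and a coefficient module $M$ there is a natural map of cyclic modules
\[
\gamma: C^G(A)\ot_R M^{co\cH}\longrightarrow C(A,M),
\]
where $C^G(A)$ is the equivariant cyclic module of $A$. Our main result, Theorem \ref{main}, says that $\gamma$ is an isomorphism on periodic cyclic homology whenever $A$ has finite Hochschild dimension or $M$ has a central character. For $A=\cH$ we get
\[
HP_n(\cH,M)\cong\bigoplus_{i\equiv n\ (2)}\Tor^R_i(k,M^{co\cH})
\]
for all $M$. So in the periodic theory Karoubi's formula does hold for quantum groups, once the homology of $\cH$ is replaced by that of $R$. Other choices of $A$ and $M$ give a cyclic analogue of Hodgkin's K\"unneth theorem \cite{Ho} for arbitrary coactions, and the twisted periodic cyclic homology of $\cH$ and of its homogeneous spaces. For the cyclic module of \cite{KR} we find
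\[
\dim\widetilde{HC}^{(\delta,1)}_n(\cO_q(G))=|W|\binom{r-1}{n-N},
\]
where $W$ is the Weyl group, $r$ the rank and $N$ the number of positive roots. Roots of unity are not covered by our method.

We regard coefficients as traces on the category of comodules, following \cite{Kal,HKS}, and then as objects of category $\cO$. The second step is the method of Bernstein and Gelfand \cite{BG}, carried over to quantum groups by Joseph and Letzter \cite{JL1,JL2}; see also \cite{VY}. Proposition \ref{prv} and Lemma \ref{bg} are versions of their results, which we prove in the form and for the values of $q$ that we need. The new point is that a coefficient module without coinvariants is built from modules on which the periodicity operator vanishes.

\section{Cyclic Modules with Coefficients}

Let $k=\mathbb{C}$, let $q=e^h$ be not a root of unity, and put $q^x=e^{hx}$. Let $G\neq1$ be simply connected and semisimple, with weight lattice $\Lambda$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and $\rho=\sum\omega_i$. Put $T=\Hom(\Lambda,k^\times)$. A weight $\mu$ defines $q^\mu\in T$ by $q^\mu(\xi)=q^{(\mu,\xi)}$, and $\mu\mapsto q^\mu$ is injective.

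Let $U=U_q(\mathfrak g)$ have generators $E_i,F_i$ and grouplike generators $K_\xi$, $\xi\in\Lambda$. The coproducts of $E_i$ and $F_i$ are
\[
E_i\ot K_{\alpha_i}+1\ot E_i\qquad\text{and}\qquad F_i\ot1+K_{-\alpha_i}\ot F_i,
\]
so that $S^2$ is conjugation by $K_{2\rho}$. A vector has weight $\lambda\in T$ if each $K_\xi$ acts on it by $\lambda(\xi)$. Let $\cC$ be the semisimple category of finite dimensional modules with weights of the form $q^\mu$. We write $V_\mu$ for the weight spaces, $V(\nu)$ for the simple objects and $\one$ for the unit. An element $t\in T$ acts on $V_\mu$ by $t(\mu)$. The Hopf algebra $\cH=\cO_q(G)$ is spanned by the matrix coefficients of $\cC$. Its right comodules are the direct sums of objects of $\cC$, and each $t\in T$ is a character of $\cH$.

For $X\in\cC$ and any weight module $Z$, the universal $R$-matrix defines braidings $c_{X,Z}$ and $c_{Z,X}$. If $x\in X_\xi$ and $z$ has weight $\lambda$, then
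\begin{align}
c_{X,Z}(x\ot z)&\in\lambda(\xi)\,z\ot x+\sum_{i,\ \xi'>\xi}F_iZ\ot X_{\xi'},\label{br1}\\
c_{Z,X}(z\ot x)&=\lambda(\xi)\,x\ot z\qquad\text{if } E_iz=0\text{ for all } i.\label{br2}
\end{align}

\begin{definition}
The \emph{tube category} $\cT$ has the same objects as $\cC$. The space $\cT(V,V')$ is the direct sum of the spaces $\Hom_U(X\ot V,V'\ot X)$, $X\in\cC$, modulo the relations $(1\ot u)\Phi=\Phi(u\ot1)$ for $\Phi:X\ot V\to V'\ot X'$ and $u:X'\to X$. Composition is $\Phi'\circ\Phi=(\Phi'\ot1)(1\ot\Phi)$. A \emph{$\cT$-module} is a linear functor from $\cT$ to vector spaces.
\end{definition}

By semisimplicity,
\[
\cT(V,V')=\bigoplus_\nu\Hom_U(V(\nu)\ot V,V'\ot V(\nu)).
\]
The identity of $Y\ot X\ot Y$ defines $\tau_{X,Y}\in\cT(X\ot Y,Y\ot X)$. The morphisms $\theta_V=\tau_{\one,V}$ commute with all morphisms of $\cT$, as one sees by taking $u=\Phi$ in the defining relation. A module is \emph{stable} if $\theta$ acts on it as the identity.

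We recall why stable modules are the coefficients of Hopf cyclic homology; compare \cite{HKS,NY}. A $\cT$-module amounts to a functor on $\cC$ with natural maps $\tau_{X,Y}$ such that $\tau_{X,\one}=id$ and $\tau_{X,Y\ot Y'}=\tau_{Y'\ot X,Y}\tau_{X\ot Y,Y'}$. The functor is the cotensor product $V\mapsto V\square M$ with a left comodule $M$, and the maps have the form
\[
\tau(x\ot y\ot m)=y^{(0)}\ot x\ot y^{(1)}m
\]
for an action of $\cH$ on $M$ satisfying
\[
(hm)^{(-1)}\ot(hm)^{(0)}=h^{(1)}m^{(-1)}S^{-1}(h^{(3)})\ot h^{(2)}m^{(0)}.
\]
Thus $\cT$-modules are anti-Yetter-Drinfeld modules, stability means $m^{(-1)}m^{(0)}=m$, and $M(\one)=M^{co\cH}$. We use the same letter for both objects. The projective module $\cT(V,-)$ corresponds to the induced module $\cH\ot V^*$, which is free over $\cH$, since both represent $M\mapsto V\square M$. This dictionary is valid for any cosemisimple Hopf algebra.

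Let $A$ be a right comodule algebra and $M$ a stable module. The cyclic module of \cite{HKRS} is
\[
C_n(A,M)=M(A^{\ot(n+1)}).
\]
The degeneracies insert $1$, the faces $\delta_0,\dots,\delta_{n-1}$ multiply adjacent factors, $\tau_n=\tau_{A^{\ot n},A}$ and $\delta_n=\delta_0\tau_n$. More generally, let $\sigma$ be a diagonalizable automorphism of the comodule algebra $A$. We follow $\tau_n$ by $\sigma$ on the first factor, and replace $A^{\ot(n+1)}$ by its $\sigma$-invariant part. This gives a cyclic module $C^\sigma(A,M)$. It is an exact functor of $M$ and commutes with direct sums. We omit $\sigma$ when it is the identity.

\begin{example}\label{exH}
Let $A=\cH$. The counit on the first factor identifies $C_n(\cH,M)$ with $\cH^{\ot n}\ot M$, and the Hochschild complex becomes the bar complex for $\Tor^\cH(k,M)$. The character $\delta=q^{2\rho}$ gives a modular pair in involution $(\delta,1)$ and a one dimensional stable module $k_\delta$. The cyclic module $C(\cH,k_\delta)$ is the module $\widetilde{\cH}^{(\delta,1)}$ of \cite{KR}.
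\end{example}

\begin{example}\label{exI}
For $\mu\in\Lambda$ and $t\in T$ let $I_{\mu,t}(V)=V_\mu$, with $\Phi:X\ot V\to V'\ot X$ acting by the partial trace
\[
\Phi\cdot v=\Tr_X\bigl((1\ot t)\Phi(-\ot v)\bigr).
\]
Then $\tau(x\ot y)=ty\ot x$, and $\theta$ acts by $t(\mu)$. Since $t$ acts on $A$ as an algebra automorphism, we have the twisted cyclic homology $HC^{\sigma t}_*(A)$ of \cite{KMT}. Its cyclic module is graded by weights. If $t(\mu)=1$, the part of weight $\mu$ is $C^\sigma(A,I_{\mu,t})$.
\end{example}

We denote Connes' periodicity operator by $\sS$. The next lemma is a form of Goodwillie's theorem on derivations \cite{Go}.

\begin{lem}\label{good}
Let $C$ be a cyclic module. Suppose that $C\ot k[\varepsilon]/(\varepsilon^2)$ has a paracyclic structure which reduces to that of $C$, has the same degeneracies, and satisfies $\tau_n^{n+1}=1+\varepsilon$. Then $\sS=0$ on $HC_*(C)$.
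\end{lem}

\begin{proof}
On the normalized complex of a paracyclic module one has $b^2=B^2=0$ and $bB+Bb=1-\tau_n^{n+1}$ \cite{GJ}. So the operator $b+B=d+\varepsilon d'$ on the total complex has square $-\varepsilon\sS$. This says that $dd'+d'd=-\sS$.
\end{proof}

We say that $A$ has Hochschild dimension at most $d$ if its Hochschild homology with coefficients in any bimodule vanishes above degree $d$. This property survives extension of the ground field.

\begin{corollary}\label{ps}
The operator $\sS$ vanishes on the part of $HC^{\sigma t}_*(A)$ of weight $\mu\ne0$. If $A$ has Hochschild dimension at most $d$, this part is zero in degrees $n\geq d$.
\end{corollary}

\begin{proof}
Choose an additive map $\ell:\Lambda\to k$ with $\ell(\mu)=1$. Compose $\sigma t$ with the automorphism acting on $A_\xi$ by $1+\varepsilon\ell(\xi)$, and apply the lemma. When $\sS=0$, Connes' exact sequence embeds $HC_n$ in $HH_{n+1}$.
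\end{proof}

\section{The Equivariant Cyclic Module of a Coaction}

The algebra $R=\cT(\one,\one)$ is the representation ring $K_0(\cC)\ot k=k[\Lambda]^W$, a polynomial ring in $r$ variables. The class $[X]$ acts on $M^{co\cH}$ as the character $\chi_X\in\cH$. For $t\in T$ let $\m_t\subset R$ be the maximal ideal of the orbit $Wt$, and let $k_t=R/\m_t$.

The braiding $c_{X,V}$ defines an element of $\cT(V,V)$. By naturality of the braiding these elements commute with all morphisms of $\cT$, and they are additive and multiplicative in $X$. So $\cT$ is an $R$-linear category and $R$ acts on every $\cT$-module. We say that $M$ \emph{has a central character} if it is killed by some $\m_t$. By \eqref{br1}, the ideal $\m_{tq^\mu}$ kills $I_{\mu,t}$.

The module $P=\cT(\one,-)$ is stable, because $\theta$ is central and $\theta_\one=id$. We put $C^G(A)=C(A,P)$. This is an equivariant cyclic module of the kind studied in \cite{BlG,AK,Vo}. For every stable $M$, the map $P\ot_RM(\one)\to M$ given by $\Phi\ot m\mapsto\Phi\cdot m$ induces a cyclic map
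\[
\gamma:C^\sigma(A,P)\ot_RM(\one)\longrightarrow C^\sigma(A,M).
\]

To study $P$ we need more modules. Let $Z_0,Z$ be weight modules. Given $f:Z_0\to V\ot Z$ and $\Phi:X\ot V\to V'\ot X$, form the composite
\[
Z_0\ot X\xrightarrow{c}X\ot Z_0\xrightarrow{1\ot f}X\ot V\ot Z
\xrightarrow{\Phi\ot1}V'\ot X\ot Z\xrightarrow{1\ot c}V'\ot Z\ot X.
\]
Let $\Phi\cdot f$ be its partial quantum trace, that is, apply $K_{2\rho}$ to $X$ and take $\Tr_X$.

\begin{lem}\label{ev}
This makes $V\mapsto\Hom_U(Z_0,V\ot Z)$ a $\cT$-module, naturally in $Z_0$ and $Z$. Let $v\in Z_0$ have weight $\lambda$ and be killed by all $E_i$. Let $\phi$ be a functional on $Z$, supported in weight $\lambda'=\lambda q^{-\mu}$, which vanishes on all $F_iZ$. Then $f\mapsto(1\ot\phi)f(v)$ is a morphism to $I_{\mu,t}$, where $t=\lambda\lambda'q^{2\rho}$.
\end{lem}

\begin{proof}
The partial quantum trace of a $U$-linear map is $U$-linear. Naturality of the braidings shows that the action respects the relations of $\cT$ and is natural in $Z_0$ and $Z$. The hexagon identities show that it respects composition. For the last assertion, the first braiding acts on $v\ot x$ through $\lambda$ by \eqref{br2}. After applying $\phi$, the second acts through $\lambda'$ by \eqref{br1}. Finally, $K_{2\rho}$ contributes $q^{2\rho}$.
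\end{proof}

\begin{prop}\label{prv}
For every $V\in\cC$, the $R$-module $P(V)$ is free of rank $\dim V_0$. The canonical map $P/\m_tP\to I_{0,t}$ is an isomorphism if
\begin{equation}\label{anti}
t(\alpha)\neq q^{n(\alpha,\alpha)}\qquad\text{for all roots }\alpha>0\text{ and all }n\geq1.
\end{equation}
\end{prop}

\begin{proof}
The canonical map is evaluation at $t$ of the $R$-linear map
\[
\Psi:P(V)\to V_0\ot k[\Lambda],\qquad \Psi(\Phi)=\sum_\xi\Tr_{X_\xi}(\Phi)\,e^\xi,
\]
whose values are the vector valued characters of \cite{EK}. If $X=V(\nu)$, then $\Psi(\Phi)=\langle\Phi\rangle e^\nu+\text{lower terms}$. We use two standard facts. First, $\Phi\mapsto\langle\Phi\rangle$ identifies $\Hom_U(V(\nu),V\ot V(\nu))$ with
\[
\{v\in V_0 : E_i^{\langle\nu,\alpha_i^\vee\rangle+1}v=0\text{ for all }i\}
\]
\cite{Lu}. Second, $V_0$ has a basis such that the kernel of each $E_i^n$ is spanned by a subset of it, namely the dual canonical basis \cite{Kas}. Their use here follows Baumann \cite{Ba}.

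For a basis vector $b$, let $n_i(b)$ be the largest $n$ with $E_i^nb\neq0$, and put $\nu_b=\sum n_i(b)\omega_i$. Let $\Phi_b:V(\nu_b)\to V\ot V(\nu_b)$ satisfy $\langle\Phi_b\rangle=b$. The element $[V(\nu)]\Phi_b$ lies in the summands of $P(V)$ indexed by weights $\leq\nu+\nu_b$, and its leading term is $b\,e^{\nu+\nu_b}$. By the two facts, these elements form a basis of $P(V)$. Hence the $\Phi_b$ form a basis over $R$.

Let $D\in k[\Lambda]$ be the determinant of the vectors $\Psi(\Phi_b)$. Its leading term is $e^\eta$, where $\eta=\sum\nu_b$. Since $E_i^n:V_0\to V_{n\alpha_i}$ is onto, we have $\eta=\sum c_i\omega_i$ with $c_i=\sum_{n\geq1}\dim V_{n\alpha_i}$. It suffices to show that $D$ equals
\[
D'=e^\eta\prod_{\alpha>0}D_\alpha,\qquad
D_\alpha=\prod_{n\geq1}\bigl(1-q^{n(\alpha,\alpha)}e^{-\alpha}\bigr)^{\dim V_{n\alpha}}.
\]

Fix $i$ and let $U_i$ be generated by $E_i,F_i$ and all $K_\xi$. Let $Y$ be the simple $U_i$-module of highest weight $n\alpha_i$. The argument above, applied to $U_i$, shows that the functions $\Psi(\Phi)$ for $U_i$-linear maps $\Phi:X\to Y\ot X$ form a free module of rank one over $k[\Lambda]^{s_i}$. Its generator comes from the simple module $X$ of highest weight $n\omega_i$. So the generator has the form $e^{n\omega_i}p(e^{-\alpha_i})$ with $\deg p\leq n$ and $p(0)=1$.

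Let $1\leq j\leq n$ and let $L$ be the simple $U_i$-module of highest weight $(j-1)\omega_i$. Then $\Hom_{U_i}(L,Y\ot L)=0$, so $\Phi\cdot id_L=0$. By Lemma \ref{ev} for $U_i$, the generator vanishes at $q^{2(j-1)\omega_i+2\rho}$, where $e^{\alpha_i}$ takes the value $q^{j(\alpha_i,\alpha_i)}$. These $n$ values are distinct, so the generator is
\[
e^{n\omega_i}\prod_{j=1}^n\bigl(1-q^{j(\alpha_i,\alpha_i)}e^{-\alpha_i}\bigr).
\]

Now decompose $V$ into simple $U_i$-modules and take these factors out of the rows of the determinant. We get $D=e^{c_i\omega_i}D_{\alpha_i}f_i$ with $f_i\in k[\Lambda]^{s_i}$, and therefore
\[
D/D'=f_i\Big/\Bigl(e^{\eta-c_i\omega_i}\prod_{\alpha>0,\ \alpha\neq\alpha_i}D_\alpha\Bigr).
\]
The right side is invariant under $s_i$, and has no pole along a hypersurface on which $e^{\alpha_i}$ is constant. This holds for all $i$. So $D/D'$ is $W$-invariant, and since every root is conjugate to a simple root it has no poles at all. A $W$-invariant Laurent polynomial with leading term $1$ is equal to $1$.
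\end{proof}

\begin{corollary}\label{free}
$C^\sigma(A,P)$ consists of free $R$-modules. The cyclic module $C^G(A)\ot_Rk_1$ is the part of weight zero in the ordinary cyclic module of $A$.
\end{corollary}

\begin{proof}
Condition \eqref{anti} holds at $t=1$, since $q$ is not a root of unity.
\end{proof}

\section{Relation with the Homology of the Representation Ring}

In this section we prove the universal coefficient theorem. We first describe the modules with a given central character.

Fix a maximal ideal $\m$ of $R$. Order $T$ by declaring $\lambda q^\beta\geq\lambda$ when $\beta$ is a sum of positive roots. Write $\m=\m_a$ with $a$ maximal in its $W$-orbit, and choose $\lambda\in T$ with $a=\lambda^2q^{2\rho}$. Let $\cO$ be the category of weight modules with weights in $\lambda q^\Lambda$ on which the algebra generated by the $E_i$ acts locally finitely. We write $\Delta(\nu)$, $L(\nu)$ and $\nabla(\nu)$ for the Verma, simple and dual Verma modules.

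By Lemma \ref{ev}, the natural endomorphism $[X]\cdot id_Z$ acts on a module of highest weight $\nu$ by the scalar $\Tr_X(\nu^2q^{2\rho})$. Call $\nu$ and $\nu'$ \emph{linked} if $\nu^2q^{2\rho}$ and $\nu'^2q^{2\rho}$ are conjugate under $W$. A linkage class in $\lambda q^\Lambda$ has at most $|W|$ elements. The generalized eigenspaces of these endomorphisms split $\cO$ into blocks, one for each class.

Put $\Delta=\Delta(\lambda)$. No weight linked to $\lambda$ is greater than $\lambda$. Hence $\Hom_U(\Delta,Z)$ is the weight space of weight $\lambda$ in the corresponding block of $Z$. It follows that
\[
Z\longmapsto M_Z,\qquad M_Z(V)=\Hom_U(\Delta,V\ot Z)=\Hom_U(V^*\ot\Delta,Z),
\]
is an exact functor from $\cO$ to $\cT$-modules which commutes with direct sums.

A morphism to $\nabla(\nu)$ is the same as a functional of weight $\nu$ vanishing on the images of the $F_i$. Moreover $V^*\ot\Delta$ is free on $V^*\ot v_\lambda$ over the algebra generated by the $F_i$. So Lemma \ref{ev} gives an isomorphism
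\begin{equation}\label{nabla}
M_{\nabla(\lambda q^{-\mu})}\cong I_{\mu,\,aq^{-\mu}}.
\end{equation}

\begin{lem}\label{bg}
For $Y\in\cC$ we have $\cT(Y,-)/\m\cong M_{Y^*\ot\Delta}$. Every $\cT$-module killed by $\m$ is isomorphic to $M_Z$ for some $Z\in\cO$.
\end{lem}

\begin{proof}
First let $Y=\one$. The map $\Phi\mapsto\Phi\cdot id_\Delta$ factors through $P/\m P$. A singular vector of minimal weight in $\Delta$ generates a simple Verma submodule $\Delta(\nu)$. By the Shapovalov determinant formula \cite[Proposition 1.9]{DK}, simplicity of $\Delta(\nu)$ implies that $t=\nu^2q^{2\rho}$ satisfies \eqref{anti}. Also $\m_t=\m$. If $\Phi\cdot id_\Delta=0$, then $\Phi\cdot id_{\Delta(\nu)}=0$ by naturality. By Lemma \ref{ev} the image of $\Phi$ in $I_{0,t}$ vanishes, and Proposition \ref{prv} gives $\Phi\in\m P$. So the map is injective.

The module $V\ot\Delta$ is filtered by Verma modules, with $\Delta(\lambda q^\mu)$ occurring $\dim V_\mu$ times. Of these only $\Delta$ receives a nonzero map from $\Delta$. Thus $\dim M_\Delta(V)=\dim V_0$, and the map is bijective.

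For general $Y$ let $\iota:\one\to Y\ot Y^*$ be the coevaluation. The formula
\[
\Phi^\sharp=(1_V\ot c_{X,Y^*})(\Phi\ot1)(1_X\ot\iota)
\]
defines an $R$-linear bijection $\cT(Y,V)\to P(V\ot Y^*)$. The hexagon identity gives $\Phi\cdot(\iota\ot id_\Delta)=\Phi^\sharp\cdot id_\Delta$. By the first case, $\Phi\mapsto\Phi\cdot(\iota\ot id_\Delta)$ is the required isomorphism.

Every morphism $\cT(Y,-)/\m\to M_Z$ is determined by an element of $M_Z(Y)$, and is therefore induced by a $U$-linear map $Y^*\ot\Delta\to Z$. A module killed by $\m$ has a presentation by direct sums of modules $\cT(Y,-)/\m$. This presentation comes from $\cO$, and we take $Z$ to be its cokernel there.
\end{proof}

\begin{prop}\label{van}
Let $M$ be a stable module with $M(\one)=0$ which has a central character. Then $\sS$ is nilpotent on $HC^\sigma_*(A,M)$. If $A$ has Hochschild dimension at most $d$, then $HC^\sigma_n(A,M)=0$ for $n\geq d$.
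\end{prop}

\begin{proof}
Write $M=M_Z$. Say that $Z\in\cO$ is \emph{admissible} if $M_Z$ is stable and $M_Z(\one)=0$. Subquotients of admissible modules are admissible. Let $J$ be a subset of a linkage class which is closed downwards in that class. We prove both assertions, with nilpotence exponent $e_{|J|}=(3^{|J|}-1)/2$, for admissible modules whose simple subquotients have their highest weights in $J$. Since $|J|\leq|W|$, the proposition follows by summing over the blocks.

The case $J=\emptyset$ is trivial. Let $\nu$ be maximal in $J$ and put $J'=J\setminus\{\nu\}$. No weight of $Z$ is greater than $\nu$. So the submodule $Z_1$ generated by the weight space $Z_\nu$ maps onto $L(\nu)\ot Z_\nu$. Let $Z_2$ be the kernel. The induction hypothesis for $J'$ applies to $Z_2$ and to $Z/Z_1$.

It remains to treat $L(\nu)$, and we may assume that $Z_\nu\neq0$ and $M_{L(\nu)}\neq0$. Write $\nu=\lambda q^{-\mu}$. Then $\mu\neq0$, because $M_{L(\lambda)}(\one)\neq0$. By \eqref{nabla}, $\theta$ acts on $M_{\nabla(\nu)}=I_{\mu,aq^{-\mu}}$ by a scalar. This scalar is $1$, as the nonzero submodule $M_{L(\nu)}$ is stable. Thus $\nabla(\nu)$ is admissible. In the exact sequence
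\[
0\to M_{L(\nu)}\to I_{\mu,aq^{-\mu}}\to M_{\nabla(\nu)/L(\nu)}\to0,
\]
Corollary \ref{ps} applies to the middle term and the induction hypothesis to the last.

Nilpotence exponents add in a long exact sequence, so $\sS$ has exponent at most $3e_{|J'|}+1=e_{|J|}$ for $Z$. The vanishing of $HC_n$ for $n\geq d$ passes to kernels of surjections and to extensions, so it holds for $Z$ as well.
\end{proof}

Everything so far is valid over any algebraically closed extension of $k$. We use this to remove the central character.

\begin{prop}\label{van2}
Let $M$ be any stable module with $M(\one)=0$, and let $A$ have Hochschild dimension at most $d$. Then $HC_n^\sigma(A,M)=0$ for $n\geq d+r$.
\end{prop}

\begin{proof}
The complex $E$ which computes $HC^\sigma_*(A,M)$ is a complex of $R$-modules. Let $R\to k'$ be a homomorphism to an algebraically closed extension of $k$. The Koszul complex of the resulting point of $R\ot k'$ is a free resolution of $k'$ over $R$, of length $r$. So $k'\ot^L_RE$ computes the cyclic homology of $A\ot k'$ with coefficients in the Koszul complex of $M\ot k'$. The homology modules of this Koszul complex are stable, vanish on $\one$ and have a central character. By Proposition \ref{van} over $k'$,
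\begin{equation}\label{fibre}
H_n(k'\ot_R^LE)=0\qquad\text{for }n\geq d+r.
\end{equation}

Suppose that the proposition fails. Choose an ideal $\mathfrak p$ maximal among those for which $H_n(R/\mathfrak p\ot^L_RE)\neq0$ for some $n\geq d+r$. A prime filtration of $R/\mathfrak p$ shows that $\mathfrak p$ is prime. For $x\notin\mathfrak p$ we have $H_{n+1}(R/(\mathfrak p,x)\ot^L_RE)=0$, so $x$ acts injectively on $H_n(R/\mathfrak p\ot^L_RE)$. This module is therefore torsion free over $R/\mathfrak p$. It remains nonzero over the algebraic closure of the fraction field, which contradicts \eqref{fibre}.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a comodule algebra over $\cO_q(G)$, let $\sigma$ be a diagonalizable automorphism of it, and let $M$ be a stable anti-Yetter-Drinfeld module. Assume that $A$ has finite Hochschild dimension $d$, or that $M$ has a central character. Then
\[
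\gamma:C^\sigma(A,P)\ot_RM^{co\cH}\longrightarrow C^\sigma(A,M)
\]
induces an isomorphism on periodic cyclic homology. In the first case it induces an isomorphism on $HC_n$ for all $n>d+r$.
\end{theorem}

\begin{proof}
The map $P\ot_RM(\one)\to M$ is bijective at $\one$. Its kernel and cokernel are therefore stable modules vanishing on $\one$, and they have a central character if $M$ does. Apply Propositions \ref{van} and \ref{van2} to them. In either case $\sS$ is nilpotent on their cyclic homology, so their periodic cyclic homology is zero. The long exact sequences give both assertions.
\end{proof}

The left side is often easy to compute. Suppose that the Hochschild homology of $C^\sigma(A,P)$ is an $R$-module $Q$ concentrated in degree zero. Then $C^\sigma(A,P)\to Q$ is a quasi-isomorphism of mixed complexes. Tensor it with a free resolution of $M(\one)$ and use Corollary \ref{free}. We find that the source of $\gamma$ is quasi-isomorphic to $Q\ot^L_RM(\one)$ with $B=0$. So under the hypotheses of the theorem,
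\begin{equation}\label{tor}
HP_n^\sigma(A,M)\cong\bigoplus_{i\equiv n\ (2)}\Tor_i^R(Q,M(\one)).
\end{equation}

We can now give the analogue of Karoubi's theorem. It covers $\cO_q(G)$ and all its cocycle twists.

\begin{theorem}\label{kar}
Let $\cH'$ be a Hopf algebra whose category of comodules is monoidally equivalent to that of $\cO_q(G)$. Let $R$ act on $k$ through the dimensions of $\cH'$-comodules. For every stable anti-Yetter-Drinfeld module $M$ over $\cH'$,
\[
HP_n(\cH',M)\cong\bigoplus_{i\equiv n\ (2)}\Tor^R_i(k,M^{co\cH'}).
\]
The ordinary periodic cyclic homology of the algebra $\cH'$ is $\bigwedge(k^r)$, graded by parity.
\end{theorem}

\begin{proof}
The cyclic modules in question depend only on the monoidal category. The equivalence carries $\cH'$ to an $\cH$-Galois object $A$ \cite{Sch}. The Hochschild homology of a Galois object with coefficients in a bimodule $X$ is $\Tor^\cH_*(k,X)$ for a suitable action on $X$ \cite{St}, and $\cH$ has finite global dimension \cite{GZ}. So $A$ has finite Hochschild dimension.

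The module $P$ is free of rank one over $\cH'$. By Example \ref{exH}, the Hochschild homology of $C(\cH',P)$ is $k$ in degree zero, with $[X]$ acting by $\epsilon(\chi_X)=\dim X$. Now use \eqref{tor}. For the last assertion take for $M$ the forgetful functor of $\cH'$, with $\tau$ the flip. Then $M(\one)=k$ and $\Tor^R(k,k)=\bigwedge(k^r)$.
\end{proof}

\begin{corollary}\label{hod}
For every comodule algebra $A$ and every $t\in T$,
\[
HP^t_*(A)\cong HP_*\bigl(C^G(A)\ot_Rk_t\bigr).
\]
In particular $HP^t_*(A)$ depends only on the orbit $Wt$.
\end{corollary}

\begin{proof}
By Corollary \ref{ps} the left side is $HP_*(A,I_{0,t})$. The module $I_{0,t}$ has a central character, and $I_{0,t}(\one)=k_t$.
\end{proof}

\section{The Cyclic Homology of $\cO_q(G)$ and of its Homogeneous Spaces}

We begin with the cyclic module of \cite{KR}. Since $\m_\delta\neq\m_1$, Theorem \ref{kar} shows that its periodic homology vanishes. To find its cyclic homology in each degree we compute the Hochschild homology $\Tor^\cH_*(k,k_\delta)$.

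Let $I=\bigoplus_\mu I_{\mu,1}$ be the forgetful functor. The sum is finite on each object, so it is also a product. We have $M(\cH)=\bigoplus_\nu V(\nu)^*\ot M(V(\nu))$. Hence a functional on $M(\cH)$ is the same as a natural transformation $M\to I$ on $\cC$. It vanishes on the image of $\delta_0-\delta_1$ exactly when the transformation commutes with $\tau$. The projective modules $\cT(V,-)$ are free over $\cH$, so deriving this identity gives
\begin{equation}\label{ext}
\Tor_n^\cH(k,M)^*\cong\prod_\mu\Ext^n_\cT(M,I_{\mu,1}).
\end{equation}
The algebra $\cH$ is graded by the weights of the factors $V(\nu)^*$. This grading is by subcomodules, and it induces the decomposition \eqref{ext}, up to the sign of $\mu$.

We use Section 4 with $\lambda=1$ and $\m=\m_\delta$, and write weights additively. Then $k_\delta=M_{L(0)}$ and $M_{\nabla(\nu)}=I_{-\nu,\,q^{\nu+2\rho}}$.

Let $V$ be the simple object of $\cC$ with extremal weight $-\nu$. Every composition factor $L(\nu')$ of $\nabla(\nu)/L(\nu)$ has $\nu'<\nu$ and $|\nu'+\rho|=|\nu+\rho|$. Hence $|\nu'|>|\nu|$, and $M_{L(\nu')}(V)\subset V_{-\nu'}=0$. It follows that
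\begin{equation}\label{min}
\dim M_{L(\nu)}(V)=\dim V_{-\nu}=1.
\end{equation}
So no simple module is killed by $Z\mapsto M_Z$, and the projective modules $Y^*\ot\Delta$ generate $\cO$. By Lemma \ref{bg}, this functor is an equivalence between $\cO$ and the modules over $\cT/\m$.

Comparing central characters, we see that $\Ext^*_\cT(k_\delta,I_{\mu,1})=0$ unless $\mu\in W(2\rho)$. For such a $\mu$ write $I_{\mu,1}=M_Z$, and let $L(\nu)$ be a subquotient of $Z$. The scalar $\theta=q^{-(\nu,\nu+2\rho)}$ must be $1$, so $|\nu+\rho|=|\rho|$. By \eqref{min}, $\mu$ is a weight of the module with extremal weight $-\nu$, so $|\nu|\geq2|\rho|$. These two conditions force $\nu=-2\rho$. As $\dim V(2\rho)_\mu=1$, we get $Z=L(-2\rho)=\nabla(-2\rho)$.

The Bernstein-Gelfand-Gelfand resolution of $L(0)$ has $\bigoplus_{\ell(w)=i}\Delta(w\rho-\rho)$ in degree $i$ \cite{HeK}. The space $\Ext^i_\cO(\Delta(\nu),\nabla(\nu'))$ is $k$ for $i=0$, $\nu=\nu'$, and zero otherwise. Therefore $\Ext^i_{\cT/\m}(k_\delta,I_{\mu,1})$ is $k$ for $i=N$ and zero for $i\neq N$.

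The morphism spaces $\cT(Y,V)\cong P(V\ot Y^*)$ are free over $R$, and $\m$ is generated by a regular sequence of length $r$. So the change of rings spectral sequence reads
\[
\Ext^i_{\cT/\m}\bigl(k_\delta\ot\textstyle\bigwedge^j(k^r),I_{\mu,1}\bigr)\Longrightarrow\Ext^{i+j}_\cT(k_\delta,I_{\mu,1}).
\]
It is concentrated in the column $i=N$. Each of the $|W|$ weights $\mu$ thus contributes a space of dimension $\binom{r}{n-N}$ to \eqref{ext}.

In particular the part of $C(\cH,k_\delta)$ of degree zero for the grading of $\cH$ is acyclic. On the other parts $\sS=0$ by Lemma \ref{good}, applied to this grading as in Corollary \ref{ps}. Connes' exact sequence then gives $\dim HH_n=\dim HC_n+\dim HC_{n-1}$, and we have proved the following.

\begin{theorem}\label{explicit}
Let $G$ have rank $r$ and $N$ positive roots, and let $q$ be not a root of unity. For all $n\geq0$,
\begin{align*}
\dim\Tor_n^{\cO_q(G)}(k,k_\delta)&=|W|\binom{r}{n-N},\\
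\dim\widetilde{HC}^{(\delta,1)}_n(\cO_q(G))&=|W|\binom{r-1}{n-N}.
\end{align*}
The periodicity operator is zero.
\end{theorem}

For $SL(2)$ this gives a plane in degree one and nothing else, which is Theorem 5.1 of \cite{KR}.

We turn to twisted cyclic homology. For $s,t\in T$ consider the automorphism
\[
\sigma_{s,t}(h)=s^{-1}(h^{(1)})\,h^{(2)}\,t(h^{(3)})
\]
of $\cH$. This family contains $S^2$ and the modular automorphism of the Haar functional.

\begin{theorem}\label{twisted}
The twisted periodic cyclic homology $HP^{\sigma_{s,t}}_*(\cO_q(G))$ is $\bigwedge(k^r)$, graded by parity, if $s\in Wt$. Otherwise it is zero.
\end{theorem}

\begin{proof}
The automorphism $\sigma=\sigma_{s,1}$ is diagonalizable and commutes with the right coaction, and $\sigma_{s,t}=\sigma t$. By Corollary \ref{ps} we have to compute $HP^\sigma_*(\cH,I_{0,t})$. Before we pass to $\sigma$-invariants, the Hochschild complex of $C^\sigma(\cH,P)$ is the bar complex for $\Tor^\cH(k,{}_\sigma\cH)$. Its homology is $\cH/\sigma(\ker\epsilon)=k_s$ in degree zero. It is spanned by the class of $1$, which is $\sigma$-invariant. So \eqref{tor} gives $\Tor^R(k_s,k_t)$.
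\end{proof}

For $SL(2)$ this agrees with the results of Hadfield and Kr\"ahmer \cite{HK1,HK2}.

Finally, call a comodule algebra $A$ \emph{homogeneous} if the equivariant modules $A\ot X$, $X\in\cC$, have finite dimensional semisimple endomorphism algebras. Let $K_0^G(A)$ be the Grothendieck group of their direct summands, tensored with $k$. It is an $R$-module.

\begin{theorem}\label{homog}
If $A$ is homogeneous, then for every $t\in T$,
\[
HP^t_n(A)\cong\bigoplus_{i\equiv n\ (2)}\Tor^R_i(K_0^G(A),k_t).
\]
\end{theorem}

\begin{proof}
By semisimplicity of $\cC$,
\[
P(A^{\ot(n+1)})=\bigoplus_{\nu_0,\dots,\nu_n}\ \bigotimes_{i\in\mathbb{Z}/(n+1)}\Hom_U\bigl(V(\nu_i),A\ot V(\nu_{i+1})\bigr).
\]
The defining relation of $\cT$ shows that $\tau_n$ rotates the factors. So $C^G(A)$ is the cyclic module of the linear category with objects $A\ot V(\nu)$. Each finite full subcategory of this category is semisimple. Hence its Hochschild homology is $K_0^G(A)$ in degree zero, and $[X]$ acts on it by tensoring with $X$. Apply Corollary \ref{hod} and \eqref{tor}.
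\end{proof}

\begin{example}
Let $\cH\to\mathcal K$ be a cosemisimple quotient Hopf algebra and let $A$ be the algebra of left $\mathcal K$-coinvariants. The equivariant $A$-modules are equivalent to the $\mathcal K$-comodules \cite{Tak}. So $A$ is homogeneous, and $K_0^G(A)$ is the representation ring of $\mathcal K$.

For a Levi subgroup $L$ this ring is free over $R$ of rank $|W/W_L|$ \cite{Ste}. The corresponding quantum flag manifold therefore has
\[
\dim HP_0^t(A)=|W/W_L|,\qquad HP^t_1(A)=0
\]
for every twist $t$. For $SL(m)\subset SL(n)$ the restriction map of representation rings is a surjection of polynomial rings. So for the quantum Stiefel manifold, $HP^t_*(A)$ is an exterior algebra on $n-m$ odd generators if $Wt$ meets $SL(m)$, and is zero otherwise.
\end{example}

\end{document}
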